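\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\err}{err}
\newcommand{\eabullet}{\hfill$\bullet$}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\IDE}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\zzeta}{\boldsymbol{\zeta}}
\newcommand{\pphi}{\boldsymbol{\varphi}}
\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\Wij}{W^{i\to j}}
\newcommand{\Hij}{H^{i\to j}}
\newcommand{\Wki}{W^{k\to i}}
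\newcommand{\Hki}{H^{k\to i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Message passing computation of the harmonic influence on arbitrary networks: convergence, accuracy and speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The harmonic influence of the nodes of a social network can be approximated by a message passing algorithm, which Rossi and Frasca proved to converge for reversible weights and one specific initialization. We remove both restrictions and give a necessary and sufficient condition for convergence on any directed weighted network. In particular, if every agent is directly or indirectly exposed to the external field, the algorithm has a unique equilibrium and converges to it geometrically from every initialization. We compute the limit, show that it never underestimates the influence, and bound the overestimate sharply. For uniform weights we determine the relaxation time on every graph up to an optimal additive constant. This settles the conjecture that the convergence time is of order $m/n$, the number of edges per node: on random graphs it holds for the relaxation time, reaching a fixed error costs an extra factor $\log(m/n)$, and on general graphs it fails. For the same weights, a different initialization gives the same limit in a time that does not depend on the graph.
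\end{abstract}

\section{Introduction}

A basic question about a social network is which of its members can move the opinions of the others the most. The \emph{harmonic influence}, introduced by Vassio, Fagnani, Frasca and Ozdaglar~\cite{VFFO}, answers it within a linear model. A leader holds the opinion one, an external field holds the opinion zero, and the other agents repeatedly average the opinions they hear. The influence of the leader is the sum of the limit opinions.

The definition involves one linear system for each candidate leader. The \emph{Message Passing Algorithm} (MPA) of~\cite{VFFO} treats all candidates at once and only needs communication between neighbors. It is exact on trees. Rossi and Frasca~\cite{RF16,RF19} proved that it converges on every connected graph, provided that the weights are reversible and all messages start from one. Their simulations suggested four further statements:
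\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item reversibility is not needed for convergence~\cite{RF16,RF19};
\item the equilibrium is unique and attracts general initial conditions~\cite{RF18};
\item the limit overestimates the harmonic influence~\cite{RF16,RF18};
\item on a typical graph with $n$ nodes and $m$ edges, the convergence time is $O(m/n)$~\cite{RF18}; a mean-field argument is given in~\cite{RF17}.
\end{enumerate}

This paper settles all four. Theorem~\ref{thm:conv} characterizes the networks on which the MPA converges, allowing arbitrary weights and one-way links, and proves (a) and (b). Theorem~\ref{thm:acc} identifies the limit and proves (c), together with a sharp bound in the other direction.

Statement (d) comes from simulations with unit weights on the edges and a field of weight $\gamma$ at each node. In that setting, Theorem~\ref{thm:time} shows that on every graph the relaxation time $\tau$ of the MPA differs from that of the opinion dynamics by at most $(1+\sqrt{1+\gamma})/\gamma$, and that
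\[
\frac2\gamma\Big(\frac mn-1\Big)\le\tau\le\frac{2\delta}{\gamma}+\frac12\,,
\]
where $\delta$ is the largest number of edges per node in a subgraph. Section~\ref{sec:random} deduces the exact order of the convergence time on random graphs and gives counterexamples to (d) among general graphs. Theorem~\ref{thm:fast} shows that the slowness can be avoided: if one of the two families of messages starts from zero, the convergence time is bounded independently of the graph.

\subsubsection*{Relations with the message passing literature}
After a change of variables, the MPA is Gaussian belief propagation for the system $(\IDE-Q^\top)\xx=\one$, where $Q$ is the matrix of the weights. The symmetric theory is well developed. Malioutov, Johnson and Willsky~\cite{MJW} proved convergence for walk-summable models and interpreted the limit by walks on the covering tree; for reversible weights, (c) can be derived from that interpretation. Moallemi and Van Roy~\cite{MVR09} allow a range of initial conditions, which covers (b) when the weights are reversible and every node is attached to the field. Watanabe~\cite{Wat} recently proved that symmetric walk-summable models have only one fixed point with positive definite beliefs. Liu et al.~\cite{LCAW} bound the average additive error of the variances in terms of the girth; Theorem~\ref{thm:acc} gives a multiplicative bound at each node, without symmetry.

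For nonsymmetric systems, convergence is proved by Fanaskov~\cite{Fan} and by Zhang, Cai and Fu~\cite{ZCF}, who also obtain the rate $\rho(Q)$. These results start from messages that correspond to $W=0$ below, whereas the MPA starts from $W=1$. The new step in our convergence proof is that \emph{every} fixed point with entries in $[0,1]$ is stable, which forces uniqueness. The weighted non-backtracking matrix that we use appears, for symmetric models, in Johnson, Chernyak and Chertkov~\cite{JCC}, and the identities of Lemma~\ref{lem:fixed} are related to the weighted Ihara--Bass formula~\cite{WF}.

With uniform weights, the MPA has the same recursion as consensus propagation~\cite{MVR06}. The convergence time of that protocol was analyzed on regular graphs in~\cite{MVR06} and studied numerically on random graphs in~\cite{AP}. Our lower bound for irregular graphs uses an averaging argument in the style of~\cite{FK,AHL}. Lemma~\ref{lem:Wfast} is a contraction estimate in the part metric, a tool applied to Gaussian belief propagation in~\cite{DMWKM}.

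\subsubsection*{Paper Structure}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:walk} expresses the influence through a random walk. Section~\ref{sec:mpa} recalls the algorithm and states the results. Convergence and accuracy are proved in Section~\ref{sec:conv}, and the time bounds in Section~\ref{sec:time}. Section~\ref{sec:random} applies them to random graphs, and Section~\ref{sec:concl} lists what remains open.

\subsubsection*{Notation}
Vectors are written in boldface, and inequalities between vectors or matrices are entrywise. We write $\zero$ and $\one$ for the constant vectors, $\IDE$ for the identity, $\diag(\vv)$ for the diagonal matrix built from $\vv$, and $\rho(A)$ for the spectral radius of $A$. In a simple undirected graph $\GG=(I,E)$, the node $i$ has neighbor set $N_i$ and degree $d_i$, and $N_i^j:=N_i\setminus\{j\}$. The set $\vec E$ consists of the ordered pairs $ij$ with $\{i,j\}\in E$. The subgraph induced by $S\subseteq I$ is $\GG[S]$, and $m_S$ is its number of edges. A \emph{path} is a sequence $(u_0,\dots,u_r)$ in which consecutive nodes are adjacent. It is \emph{non-backtracking} if $u_{s+1}\ne u_{s-1}$ for $0<s<r$.

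\section{Opinion Dynamics Model}\label{sec:model}

Let $I$ be a set of $n$ agents. Let $Q\in\R^{I\times I}$ be a non-negative matrix with zero diagonal such that $\qq:=\one-Q\one\ge\zero$. Agent $i$ gives weight $Q_{ij}$ to agent $j$ and weight $q_i$ to the field. We call $(i,j)$ an \emph{arc} if $Q_{ij}>0$, and a \emph{walk} is a path that follows arcs. The communication graph $\GG=(I,E)$ has the edge $\{i,j\}$ whenever $Q_{ij}+Q_{ji}>0$. It has $m\ge1$ edges and need not be connected.

A non-empty set $S\subseteq I$ is \emph{closed} if $\sum_{j\in S}Q_{ij}=1$ for all $i\in S$. This means that no arc leaves $S$ and that $\qq$ vanishes on $S$. Minimal closed sets are pairwise disjoint, and each is strongly connected by arcs.

\begin{assumption}\label{ass:field}
There is no closed set. Equivalently, from every node some walk leads to a node $i$ with $q_i>0$; equivalently, $\rho:=\rho(Q)<1$.\eabullet
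\end{assumption}

Given a leader $\ell$, the opinions evolve by $x_\ell(t)=1$ and $x_i(t+1)=\sum_jQ_{ij}x_j(t)$ for $i\ne\ell$. Under Assumption~\ref{ass:field} they tend to the unique solution of
\begin{equation}\label{eq:dirichlet}
x_\ell=1\,,\qquad x_i=\textstyle\sum_jQ_{ij}x_j\quad(i\ne\ell)\,.
\end{equation}
The \emph{harmonic influence} of $\ell$ is $H(\ell):=\sum_ix_i$.

In~\cite{RF16} the graph is connected, each edge carries both arcs, $\qq\neq\zero$, and $Q$ is reversible. The first three conditions already imply Assumption~\ref{ass:field}. For the convergence time we use the weights of the simulations in~\cite{RF16,RF18}.

\begin{assumption}\label{ass:unif}
For some $\gamma>0$, we have $Q_{ij}=1/(d_i+\gamma)$ for all $ij\in\vec E$, and hence $q_i=\gamma/(d_i+\gamma)$.\eabullet
\end{assumption}

This implies Assumption~\ref{ass:field}. Neither assumption is in force unless stated.

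\section{The Random Walk Interpretation}\label{sec:walk}

Without reversibility there is no electrical network, and we use a random walk in its place. The walk moves from $i$ to $j$ with probability $Q_{ij}$ and is killed with probability $q_i$. Let Assumption~\ref{ass:field} hold in this section, and set $G:=(\IDE-Q)^{-1}$. Then $G_{ij}$ is the expected number of visits to $j$ from $i$, and $G_{ij}/G_{jj}$ is the probability of reaching $j$ from $i$. The vector $(G_{i\ell}/G_{\ell\ell})_i$ solves~\eqref{eq:dirichlet}, so
\begin{equation}\label{eq:H-green}
H(\ell)=\frac{1}{G_{\ell\ell}}\sum_iG_{i\ell}\,.
\end{equation}

The \emph{covering tree} rooted at $\ell$ has as vertices the non-backtracking paths of $\GG$ that start at $\ell$. Two of them are adjacent if one extends the other by one edge. A vertex is called a \emph{copy} of the last node of its path. A copy of $i$ is adjacent to exactly one copy of each neighbor of $i$, so the random walk lifts uniquely to the tree.

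Let $\widetilde G_\ell$ be the expected number of visits to the root by the lifted walk started there. Let $L_\ell\ge3$ be the least positive length of a non-backtracking walk from $\ell$ to $\ell$. If there is none, set $L_\ell=\infty$ and $\rho^{L_\ell}=0$.

\begin{lemma}[Returns on the graph and on the tree]\label{lem:returns}
We have
\[
1\le \frac{G_{\ell\ell}}{\widetilde G_\ell}\le\frac1{1-\rho^{L_\ell}}\,,
\]
and the first inequality is an equality if and only if $L_\ell=\infty$.
\end{lemma}
\begin{proof}
Take a walk from $\ell$ to $\ell$ and repeatedly replace a backtrack $(u,u',u)$ by $(u)$. The result is a non-backtracking walk from $\ell$ to $\ell$, no longer than the original. The lift ends at the root exactly when this result has length zero. This proves the first inequality and its equality case. It also shows that every walk from $\ell$ to $\ell$ shorter than $L:=L_\ell$ lifts to a walk ending at the root.

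Suppose that $L<\infty$, so that $\rho>0$. Let $F_r$ be the probability that the first return to $\ell$ occurs at time $r$, and let $f:=\sum_{r<L}F_r$. The lifted walk returns with probability at least $f$, so $\widetilde G_\ell\ge1/(1-f)$. For $0<\theta<1/\rho$, the series
\[
\sum_r(Q^r)_{\ell\ell}\,\theta^r=\sum_k\Big(\sum_rF_r\theta^r\Big)^k
\]
is finite. Hence $\sum_rF_r\rho^{-r}\le1$, and
\[
\sum_{r\ge L}F_r\le\rho^L\sum_{r\ge L}F_r\rho^{-r}\le\rho^L(1-f)\,.
\]
Therefore $1/G_{\ell\ell}=1-\sum_rF_r\ge(1-f)(1-\rho^L)\ge(1-\rho^L)/\widetilde G_\ell$.
\end{proof}

\section{Distributed computation of the influence}\label{sec:mpa}

For each $ij\in\vec E$, node $i$ sends two messages to $j$. They are updated synchronously by
\begin{align}
\Wij(t+1)&=\frac{Q_{ij}}{1-\sum_{k\in N_i^j}Q_{ik}\Wki(t)}\,,\label{eq:W}\\
\Hij(t+1)&=1+\textstyle\sum_{k\in N_i^j}\Wki(t)\,\Hki(t)\,,\label{eq:H}
\end{align}
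with the convention $\Wij(t+1)=0$ if $Q_{ij}=0$. Node $\ell$ estimates its influence by
\[
H^\ell(t):=1+\textstyle\sum_{i\in N_\ell}W^{i\to\ell}(t)\,H^{i\to\ell}(t)\,.
\]
The denominator in~\eqref{eq:W} equals $Q_{ij}+q_i+\sum_{k\in N_i^j}Q_{ik}(1-\Wki(t))$. So these are the rules of~\cite{RF16}, and they keep the $W$-messages in $[0,1]$. An \emph{initialization} is any choice of $\Wij(0)\in[0,1]$ and $\Hij(0)\ge0$. The \emph{standard} one sets all of them to one.

For $\xx\in[0,1]^{\vec E}$, define the weighted non-backtracking matrix $B(\xx)$ by
\[
(B(\xx)\yy)_{ij}:=x_{ij}\textstyle\sum_{k\in N_i^j}y_{ki}\,,\qquad\yy\in\R^{\vec E}.
\]
The following is our main result.

\begin{theorem}[Convergence]\label{thm:conv}
Let $Q$ be any matrix as in Section~\ref{sec:model}.
\begin{enumerate}[label=(\roman*)]
\item If $\GG[S]$ is a tree for every minimal closed set $S$, then all messages converge, and their limits do not depend on the initialization. Otherwise $\sum_\ell H^\ell(t)\to\infty$ for every initialization.
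\item Let Assumption~\ref{ass:field} hold, let $\ww$ be the limit of the $W$-messages, and let $\lambda:=\rho(B(\ww))$. Then $\lambda\le\rho<1$. From every initialization, the messages are within $O(r^t)$ of their limits for every $r>\lambda$. For some initialization this fails for every $r\in(0,\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation with Rossi and Frasca]
If $\GG$ is connected and each edge carries both arcs, the condition in (i) says that $\qq\ne\zero$ or $\GG$ is a tree. Thus Theorem~\ref{thm:conv} contains the main theorem of~\cite{RF16}, with no use of reversibility. It also covers the changes of topology studied in~\cite{RF18}, since the messages present after the last change are an initialization for the final network.
\end{remark}

\begin{theorem}[Accuracy]\label{thm:acc}
Under Assumption~\ref{ass:field}, $H^\ell(\infty)=H(\ell)\,G_{\ell\ell}/\widetilde G_\ell$. Consequently
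\[
H(\ell)\le H^\ell(\infty)\le\frac{H(\ell)}{1-\rho^{L_\ell}}\,,
\]
and the MPA is exact at $\ell$ if and only if $L_\ell=\infty$. Moreover, $\Wij(\infty)$ is at most the limit opinion of $i$ when the leader is $j$.
\end{theorem}

On a directed cycle of length $L\ge3$ with all weights equal to $\rho$, we have $H(\ell)=(1-\rho^L)/(1-\rho)$, $H^\ell(\infty)=1/(1-\rho)$ and $\lambda=\rho$. So the upper bound of Theorem~\ref{thm:acc} and the bound $\lambda\le\rho$ are both attained, for all $\rho$ and $L$.

We measure speed by the average error and by the \emph{relaxation times} of the MPA and of the leaderless opinion dynamics:
\[
\err(t):=\frac1n\sum_\ell|H^\ell(t)-H^\ell(\infty)|\,,\qquad
\tau:=\frac{\lambda}{1-\lambda}\,,\qquad\tau_Q:=\frac{\rho}{1-\rho}\,.
\]
Under Assumption~\ref{ass:unif}, define the graph parameters
\[
\delta:=\max_{\emptyset\ne S\subseteq I}\frac{m_S}{|S|}\,,\qquad D:=\frac1n\sum_i(d_i^3+\gamma)\,,
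\]
and the following constants, which depend only on $\gamma$:
\[
\kappa:=\big(\sqrt{1+\gamma}-\sqrt\gamma\big)^2,\quad
K_\gamma:=\Big(1+\frac1\gamma\Big)^{\frac1{1-\kappa}},\quad
t_\gamma:=\max\Big\{1,\frac{\log(2/\gamma)}{\log(1+\gamma)}\Big\}.
\]

\begin{theorem}[Convergence time]\label{thm:time}
Let Assumption~\ref{ass:unif} hold and use the standard initialization. Then $\err(t)^{1/t}\to\lambda$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item On every graph,
\[
0\le\tau_Q-\tau\le\frac{1+\sqrt{1+\gamma}}{\gamma}\,.
\]
For each $\gamma$, the constant on the right is the best possible.
\item On every graph,
\[
\frac2\gamma\Big(\frac mn-1\Big)\le\tau\le\tau_Q\le\frac{2\delta}\gamma+\frac12\,.
\]
If $\GG$ is connected and $m>n$, then $\gamma\tau\to2(m/n-1)$ as $\gamma\to0$.
\item For $t\ge t_\gamma$ we have $\err(t)\le K_\gamma D\,\rho^t/(1-\rho)$. If $m>n$, also
\[
\err(t)\ge\Big(\frac mn-1\Big)\Big(1+\frac{\gamma n}{2(m-n)}\Big)^{-t}.
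\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:conv} we may change the initialization without changing the limit. One choice removes the dependence on the graph.

\begin{theorem}[Fast initialization]\label{thm:fast}
Let Assumption~\ref{ass:unif} hold, and set $\Wij(0)=1$ and $\Hij(0)=0$ for all $ij\in\vec E$. Then, on every graph and for all $\ell$ and $t\ge1$,
\[
0\le1-\frac{H^\ell(t)}{H^\ell(\infty)}\le\kappa^{t-1}\log\Big(1+\frac1\gamma\Big)\,.
\]
\end{theorem}

\section{Convergence proof}\label{sec:conv}

Write $W_{ij}(t):=\Wij(t)$ and $z_{ij}(t):=\Wij(t)\Hij(t)$. Let $\Phi$ be the map of $[0,1]^{\vec E}$ into itself defined by~\eqref{eq:W}. It is continuous and order preserving. The MPA becomes
\begin{equation}\label{eq:vec}
\WW(t+1)=\Phi(\WW(t))\,,\qquad\zz(t+1)=\WW(t+1)+B(\WW(t+1))\,\zz(t)\,,
\end{equation}
and $\Hij(t+1)$ and $H^\ell(t)$ are affine functions of $\zz(t)$. We first study an arbitrary fixed point of $\Phi$, then the trajectories, and finally the limit.

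\subsection{Fixed points}

Given a fixed point $\ww\in[0,1]^{\vec E}$ of $\Phi$, put
\[
\sigma_i:=1-\textstyle\sum_{k\in N_i}Q_{ik}w_{ki}\in[q_i,1]\,.
\]
The fixed point equation reads $w_{ij}(\sigma_i+Q_{ij}w_{ji})=Q_{ij}$, also when $Q_{ij}=0$. That is,
\begin{equation}\label{eq:sigma}
\sigma_i\,w_{ij}=Q_{ij}\,(1-w_{ij}w_{ji})\qquad\forall\, ij\in\vec E\,.
\end{equation}

\begin{lemma}[Identities at a fixed point]\label{lem:fixed}
Let $\ww$ be a fixed point of $\Phi$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma_i=0$ and $Q_{ij}>0$, then $w_{ij}=w_{ji}=1$ and $\sigma_j=0$.
\item Suppose that $\sigma_i>0$ for all $i$. Then $w_{ij}w_{ji}<1$ for all $ij\in\vec E$. For any $\vv\in\R^I$, the vector $\xxi$ with entries
\[
\xi_{ij}:=\frac{v_j-w_{ji}v_i}{1-w_{ij}w_{ji}}
\]
satisfies
\begin{align}
\xi_{ij}+w_{ji}\xi_{ji}&=v_j\,,\label{eq:xi1}\\
\textstyle\sum_{k\in N_j}w_{jk}\xi_{jk}&=v_j-(\vv-Q\vv)_j/\sigma_j\,,\label{eq:xi2}\\
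(\xxi^\top B(\ww))_{ij}&=\xi_{ij}-(\vv-Q\vv)_j/\sigma_j\,.\label{eq:xi3}
\end{align}
If $\vv=\one$, then $\zero\le\xxi\le\one$ and $\vv-Q\vv=\qq$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), equation~\eqref{eq:sigma} gives $w_{ij}w_{ji}=1$. The same equation for $ji$ then gives $\sigma_j=0$.

In (ii), $w_{ij}w_{ji}=1$ would give $\sigma_i=0$ by~\eqref{eq:sigma}. Identity~\eqref{eq:xi1} follows by substitution. By~\eqref{eq:sigma}, $w_{jk}\xi_{jk}=Q_{jk}(v_k-w_{kj}v_j)/\sigma_j$. The sum over $k$ is $\big((Q\vv)_j-(1-\sigma_j)v_j\big)/\sigma_j$, which is~\eqref{eq:xi2}. Since $(\xxi^\top B(\ww))_{ij}=\sum_{k\in N_j^i}w_{jk}\xi_{jk}$, identity~\eqref{eq:xi3} follows from the other two. For $\vv=\one$, the definition gives $\xxi\ge\zero$, and then~\eqref{eq:xi1} gives $\xxi\le\one$.
\end{proof}

\begin{lemma}[Every fixed point is stable]\label{lem:stable}
Under Assumption~\ref{ass:field}, every fixed point $\ww$ of $\Phi$ has $\sigma_i>0$ for all $i$, and $\rho(B(\ww))<1$.
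\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fixed}(i) and $\sigma_i\ge q_i$, the set $\{i:\sigma_i=0\}$ is either closed or empty. So it is empty.

Suppose that $\lambda:=\rho(B(\ww))\ge1$. By the Perron--Frobenius theorem there is a non-zero $\yy\ge\zero$ with $B(\ww)\yy=\lambda\yy$. Put $Y_j:=\sum_{i\in N_j}y_{ij}$ and $S:=\{j:Y_j>0\}$, a non-empty set. Identity~\eqref{eq:xi3} with $\vv=\one$ gives
\begin{equation}\label{eq:gap}
(1-\lambda)\,\xxi^\top\yy=\sum_j\frac{q_jY_j}{\sigma_j}\,.
\end{equation}
The left side is at most zero, so $\qq$ vanishes on $S$.

Let $j\in S$ and $Q_{jk}>0$, so that $w_{jk}>0$. Choose $i$ with $y_{ij}>0$. If $i\ne k$, then $\lambda y_{jk}\ge w_{jk}y_{ij}>0$. If $i=k$, then $0<\lambda y_{kj}\le w_{kj}Y_k$. In both cases $k\in S$. Hence $S$ is closed, a contradiction.
\end{proof}

\subsection{Convergence of the messages}

We use an elementary fact. If $A(t)\to A$, $r>\rho(A)$ and $\yy(t+1)=A(t)\yy(t)+O(r^t)$, then $\yy(t)=O(r^t)$. It follows by choosing an operator norm in which $\|A\|<r$.

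\begin{lemma}[Global convergence]\label{lem:global}
Under Assumption~\ref{ass:field}, the map $\Phi$ has a unique fixed point $\ww$. Let $\lambda:=\rho(B(\ww))$ and $\zz:=(\IDE-B(\ww))^{-1}\ww$. For every initialization and every $r>\lambda$,
\[
\WW(t)-\ww=O(r^t)\,,\qquad\zz(t)-\zz=O(r^t)\,.
\]
\end{lemma}
\begin{proof}
The sequence $\overline\WW(t):=\Phi^t(\one)$ decreases to a fixed point $\ww$, and $\lambda<1$ by Lemma~\ref{lem:stable}. Every trajectory satisfies $\WW(t)\le\overline\WW(t)$. Define
\[
\Delta_{ij}(t):=\frac{Q_{ji}}{\sigma_j}\,|W_{ij}(t)-w_{ij}|\,.
\]
If $Q_{ij}>0$, subtracting reciprocals in~\eqref{eq:W} gives
\begin{equation}\label{eq:diff}
W_{ij}(t+1)-w_{ij}=W_{ij}(t+1)\,\frac{w_{ij}}{Q_{ij}}\sum_{k\in N_i^j}Q_{ik}\big(W_{ki}(t)-w_{ki}\big)\,.
\end{equation}
With~\eqref{eq:sigma}, this yields
\begin{equation}\label{eq:diff2}
|W_{ij}(t+1)-w_{ij}|\le(1-w_{ij}w_{ji})\,\big(B(\overline\WW(t+1))\DDelta(t)\big)_{ij}\,.
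\end{equation}
If $Q_{ij}=0$ the left side vanishes, so~\eqref{eq:diff2} holds for all $ij\in\vec E$. Multiply it by $Q_{ji}/\sigma_j=w_{ji}/(1-w_{ij}w_{ji})$ and use $w_{ji}\le1$:
\[
\DDelta(t+1)\le B(\overline\WW(t+1))\,\DDelta(t)\,.
\]
These matrices are non-negative and tend to $B(\ww)$, so $\DDelta(t)=O(r^t)$. By~\eqref{eq:diff2}, $\WW(t)-\ww=O(r^t)$. Taking $r<1$ shows that every trajectory tends to $\ww$, so there is no other fixed point. Finally,~\eqref{eq:vec} gives
\[
\zz(t+1)-\zz=B(\WW(t+1))\,(\zz(t)-\zz)+O(r^t)\,,
\]
and the elementary fact applies again.
\end{proof}

\begin{lemma}[Rescaling]\label{lem:rescale}
Let Assumption~\ref{ass:field} hold, and let $\vv$ have positive entries and satisfy $Q\vv\le\vv$. Then the weights $Q'_{ij}:=Q_{ij}v_j/v_i$ satisfy $Q'\one\le\one$ and have the same $\rho$ and the same $\lambda$ as $Q$.
\end{lemma}
\begin{proof}
The matrices $Q'$ and $Q$ are similar, and $Q'\one\le\one$ is immediate. Start both algorithms from $\WW(0)=\zero$. By induction in~\eqref{eq:W}, $W'_{ij}(t)=W_{ij}(t)v_j/v_i$, and hence $w'_{ij}=w_{ij}v_j/v_i$. So $B(\ww')$ is conjugate to $B(\ww)$ by the diagonal matrix with entry $v_j$ in position $ij$.
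\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\emph{Part (ii).} Lemma~\ref{lem:global} gives the upper bound on the error. If $\lambda>0$, let $\yy\ge\zero$ be an eigenvector of $B(\ww)$ for $\lambda$. Both $\yy$ and $\zz$ vanish wherever $\ww$ does, so some initialization has $\WW(0)=\ww$ and $\zz(0)=\zz+\yy$. For it, $\zz(t)-\zz=\lambda^t\yy$.

To prove $\lambda\le\rho$, fix $r\in(\rho,1)$. The positive vector $(\IDE-Q/r)^{-1}\one$ is mapped by $Q$ to at most $r$ times itself. By Lemma~\ref{lem:rescale} we may therefore assume that $q_j\ge1-r$ for all $j$. Then~\eqref{eq:xi3} with $\vv=\one$ gives
\[
0\le(\xxi^\top B(\ww))_{ij}\le\xi_{ij}-(1-r)\le r\,\xi_{ij}\,.
\]
Thus $\xxi$ has positive entries and $\xxi^\top B(\ww)\le r\xxi^\top$, which implies $\lambda\le r$.

\emph{Part (i), convergence.} Let $U$ be the set of nodes outside the minimal closed sets. The submatrix of $Q$ on $U$ has no closed set. A $W$-message that leaves a closed set is zero for $t\ge1$. So from time one, the messages within $U$ follow the MPA of that submatrix, and Lemma~\ref{lem:global} applies to them. The messages from $U$ to the closed sets are continuous functions of these, so they converge too.

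Now let $i,j$ be neighbors in a minimal closed set $S$, where $\GG[S]$ is a tree. The messages from $i$ to $j$ are continuous functions of messages from $U$ and of the messages from $k$ to $i$, with $k\in S\cap N_i^j$. They converge by induction on the size of the component of $i$ in $\GG[S]-\{i,j\}$. The $H$-messages that leave $S$ then converge as well. None of these limits depends on the initialization.

\emph{Part (i), divergence.} Let $S$ be a minimal closed set such that $\GG[S]$ contains a circuit. Deleting the nodes outside $S$ leaves the $W$-messages within $S$ unchanged and can only decrease $\zz(t)$ there. So we may assume $I=S$, and then $\qq=\zero$.

The update~\eqref{eq:vec} is order preserving in $(\WW,\zz)$. Hence the trajectory from $(\zero,\zero)$ is non-decreasing and lies below every other one. Since $\sum_\ell H^\ell(t)=n+\one^\top\zz(t)$, it is enough to show that this trajectory is unbounded. If it were bounded, it would tend to a pair with $\ww=\Phi(\ww)$ and $\zz=\ww+B(\ww)\zz$. There are two cases.

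If some $\sigma_i$ is zero, then $\ww=\one$ by Lemma~\ref{lem:fixed}(i) and strong connectivity. So $z_{ij}\ge1+z_{ki}$ for any three consecutive nodes $k,i,j$ of the circuit, which is impossible.

If all $\sigma_i$ are positive, take $\vv=\one$ in Lemma~\ref{lem:fixed}(ii). By~\eqref{eq:xi3}, $\xxi^\top\ww=\xxi^\top(\zz-B(\ww)\zz)=0$. By~\eqref{eq:xi2}, $\xxi^\top\ww=n$. This is again a contradiction.
\end{proof}

\subsection{Identification of the limit}

\begin{lemma}[Messages and hitting probabilities]\label{lem:hit}
Under Assumption~\ref{ass:field}, $w_{ij}$ is the probability that the lifted walk, started at a copy of $i$, ever reaches the adjacent copy of $j$. Moreover $\widetilde G_\ell=1/\sigma_\ell$.
\end{lemma}
\begin{proof}
Call this probability $f_{ij}$. It is zero if $Q_{ij}=0$. A walk that first steps to a copy of $k\ne j$ must return to its starting point before it can reach its target. Hence $f_{ij}=Q_{ij}+\sum_{k\in N_i^j}Q_{ik}f_{ki}f_{ij}$. So $(f_{ij})$ is a fixed point of $\Phi$, and it equals $\ww$ by uniqueness. The probability of returning to the root is then $\sum_kQ_{\ell k}w_{k\ell}=1-\sigma_\ell$.
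\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Apply Lemma~\ref{lem:fixed}(ii) with $v_i=G_{i\ell}$, so that $\vv-Q\vv$ is the indicator of $\ell$. Multiply $\zz-B(\ww)\zz=\ww$ on the left by $\xxi^\top$. Using~\eqref{eq:xi3} on the left side and~\eqref{eq:xi2} on the right side, we get
\[
\frac{H^\ell(\infty)-1}{\sigma_\ell}=\sum_jG_{j\ell}-\frac1{\sigma_\ell}\,.
\]
Thus $H^\ell(\infty)=\sigma_\ell\sum_jG_{j\ell}$. By~\eqref{eq:H-green} and Lemma~\ref{lem:hit}, this equals $H(\ell)G_{\ell\ell}/\widetilde G_\ell$, and Lemma~\ref{lem:returns} gives the bounds. Finally, if the lifted walk reaches a copy of $j$, then the walk reaches $j$. So $w_{ij}\le G_{ij}/G_{jj}$.
\end{proof}

\section{Convergence time proof}\label{sec:time}

We first prove a lower bound on the powers of $B(\ww)$ for general reversible weights. We then compare $\tau$ with $\tau_Q$, and finally we control the transient.

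\subsection{A lower bound for reversible weights}

The idea is to compare $\ww$ with a fixed point of the network without field, where both Perron vectors of $B$ are explicit.

\begin{lemma}[Comparison with the network without field]\label{lem:lower}
Suppose that every connected component of $\GG$ has more edges than nodes. Let $C_{ij}=C_{ji}>0$ for $ij\in\vec E$, let $\gamma_i>0$ for $i\in I$, and let
\[
Q_{ij}=\frac{C_{ij}}{\gamma_i+\sum_{k\in N_i}C_{ik}}\,,\qquad\Gamma:=\sum_i\gamma_i\,.
\]
There are numbers $P_{ij}\ge0$, for $ij\in\vec E$, with $\sum_{j\in N_i}P_{ij}=1$ and $P_{ij}+P_{ji}\le1$, such that $M:=\sum_{ij\in\vec E}C_{ij}(1-2P_{ij})$ is positive and
\[
\Big(\max_{ij}C_{ij}\Big)\,\one^\top B(\ww)^t\one\ge M\Big(1+\frac\Gamma M\Big)^{-t}\qquad\forall\, t\ge0\,.
\]
In particular, $\tau\ge M/\Gamma$.
\end{lemma}
\begin{proof}
\emph{Step 1: removing the field.} For $0<\eta\le1$, let $\ww^\eta$ be the fixed point obtained when each $\gamma_i$ is replaced by $\eta\gamma_i$. It satisfies
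\begin{equation}\label{eq:eta}
\frac{C_{ij}}{w^\eta_{ij}}=C_{ij}+\eta\gamma_i+\sum_{k\in N_i^j}C_{ki}(1-w^\eta_{ki})\,.
\end{equation}
The update map increases as $\eta$ decreases, and so does its fixed point. As $\eta\to0$, the vector $\ww^\eta$ therefore increases to a solution $\ww^0\ge\ww$ of~\eqref{eq:eta} with $\eta=0$. This is a fixed point for the stochastic matrix $Q^0_{ij}:=C_{ij}/\sum_kC_{ik}$.

At any fixed point with all $\sigma_i>0$, identities~\eqref{eq:xi1} and~\eqref{eq:xi2} with $\vv=\one$ give
\begin{equation}\label{eq:count}
(1-w_{ij})\xi_{ij}=1-w_{ij}\xi_{ij}-w_{ji}\xi_{ji}\,,\qquad\textstyle\sum_{j\in N_i}w_{ij}\xi_{ij}\le1\,.
\end{equation}
Apply this to $\ww^\eta$ and sum over a component with $m'$ edges and $n'$ nodes. As $\xxi\le\one$, the sum of $1-w^\eta_{ij}$ over that component is at least $2(m'-n')\ge2$. So $\ww^0$ is not identically one on any component. By Lemma~\ref{lem:fixed}(i), the numbers $\sigma^0_i$ associated with $\ww^0$ are all positive.

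\emph{Step 2: the eigenvectors.} Let $B^0:=B(\ww^0)$, and let $\xxi$ be given by Lemma~\ref{lem:fixed}(ii) for $Q^0$, $\ww^0$ and $\vv=\one$. Set
\[
P_{ij}:=w^0_{ij}\xi_{ij}\,,\qquad\zeta_{ij}:=C_{ij}(1-w^0_{ij})\,,\qquad\mu_{ij}:=\xi_{ij}\zeta_{ij}\ge0\,.
\]
By~\eqref{eq:xi2},~\eqref{eq:xi3} and~\eqref{eq:eta}, respectively,
\[
\textstyle\sum_{j\in N_i}P_{ij}=1\,,\qquad\xxi^\top B^0=\xxi^\top,\qquad B^0\zzeta=\zzeta\,.
\]
By~\eqref{eq:count}, $\mu_{ij}=C_{ij}(1-P_{ij}-P_{ji})$. Hence $P_{ij}+P_{ji}\le1$ and $\sum_{ij}\mu_{ij}=M$. Also $M>0$, because $\sum_{ij}\mu_{ij}/C_{ij}=2(m-n)>0$.

\emph{Step 3: the effect of the field.} Let $x_{ij}:=w^0_{ij}/w_{ij}-1\ge0$, so that $w^0_{ij}-w_{ij}\le w^0_{ij}x_{ij}$. Subtract~\eqref{eq:eta} at $\eta=0$ from~\eqref{eq:eta} at $\eta=1$, and multiply by $w^0_{ij}$:
\[
C_{ij}x_{ij}\le w^0_{ij}\Big(\gamma_i+\sum_{k\in N_i^j}C_{ki}w^0_{ki}x_{ki}\Big)\,.
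\]
Multiply by $\xi_{ij}$ and sum over $\vec E$. By Step~2, the right side becomes $\Gamma+\sum_{ki}\xi_{ki}C_{ki}w^0_{ki}x_{ki}$. Therefore
\begin{equation}\label{eq:mux}
\textstyle\sum_{ij}\mu_{ij}x_{ij}\le\Gamma\,.
\end{equation}

\emph{Step 4: averaging.} Give each sequence $(e_0,\dots,e_t)$ of elements of $\vec E$ the weight
\[
M^{-1}\xi_{e_0}B^0_{e_0e_1}\cdots B^0_{e_{t-1}e_t}\zeta_{e_t}\,.
\]
By Step~2 this is a probability distribution, under which each $e_s$ takes the value $ij$ with probability $\mu_{ij}/M$. Since $B(\ww)=\diag(\one+\xx)^{-1}B^0$, two applications of Jensen's inequality and~\eqref{eq:mux} give
\begin{align*}
\xxi^\top B(\ww)^t\zzeta&=M\,\mathbb E\prod_{s<t}\frac1{1+x_{e_s}}\\
&\ge M\exp\big(-t\,\mathbb E\log(1+x_{e_0})\big)\ge M\Big(1+\frac\Gamma M\Big)^{-t}.
\end{align*}
The stated bound follows from $\xi_{ij}\le1$ and $\zeta_{ij}\le C_{ij}$. Taking $t$-th roots gives $\lambda\ge(1+\Gamma/M)^{-1}$, that is, $\tau\ge M/\Gamma$.
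\end{proof}

\subsection{The relaxation time}

Assumption~\ref{ass:unif} holds in the rest of this section. The matrix $Q$ is self-adjoint for the inner product $\sum_i(d_i+\gamma)x_iy_i$, and its largest eigenvalue is $\rho$. The Rayleigh principle therefore gives
\begin{equation}\label{eq:rayleigh}
\tau_Q=\max_{\pphi\ne\zero}\frac{2\sum_{\{i,j\}\in E}\varphi_i\varphi_j}{\AAA(\pphi)}\,,\qquad
\AAA(\pphi):=\sum_{\{i,j\}\in E}(\varphi_i-\varphi_j)^2+\gamma\sum_i\varphi_i^2\,.
\end{equation}
The maximum is attained at a non-negative eigenvector of $Q$ for $\rho$. For $x>0$, let
\[
\psi(x):=\frac{x+\sqrt{x^2+\gamma x}}\gamma\le\frac{2x}\gamma+\frac12
\]
be the positive solution $T$ of $(2+1/T)\,x=\gamma T$. We shall use the inequality
\begin{equation}\label{eq:young}
2\varphi_i\varphi_j\le(2+1/T)\,\varphi_i^2+T(\varphi_i-\varphi_j)^2\qquad(T>0)\,.
\end{equation}

\begin{lemma}[Relaxation and density]\label{lem:density}
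We have $\tau_Q\le\psi(\delta)$.
\end{lemma}
\begin{proof}
Let $\pphi\ge\zero$ and $S_s:=\{i:\varphi_i^2>s\}$. Then
\[
\sum_{\{i,j\}\in E}\min(\varphi_i,\varphi_j)^2=\int_0^\infty m_{S_s}\,ds\le\delta\int_0^\infty|S_s|\,ds=\delta\sum_i\varphi_i^2\,.
\]
On each edge, apply~\eqref{eq:young} with $T=\psi(\delta)$, taking $i$ to be an endpoint where $\pphi$ is smallest. Summing over the edges gives $2\sum_{\{i,j\}\in E}\varphi_i\varphi_j\le T\AAA(\pphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(i) and (ii)]
\emph{Part (i).} Theorem~\ref{thm:conv} gives $\tau\le\tau_Q$. We must show that $\tau\ge\tau_Q-\psi(1)$. Both times are maxima over the connected components, so we may assume that $\GG$ is connected. If $m\le n$, then $\GG$ has at most one circuit and $\delta\le1$, so Lemma~\ref{lem:density} suffices.

Let $m>n$, and let $\pphi$ be a positive vector with $Q\pphi=\rho\pphi$. Rescale $Q$ by $\pphi$ as in Lemma~\ref{lem:rescale}. The new weights have the form required by Lemma~\ref{lem:lower}, with
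\[
C_{ij}=\varphi_i\varphi_j\,,\qquad\gamma_i=(d_i+\gamma)\varphi_i^2-\sum_{k\in N_i}\varphi_i\varphi_k=(1-\rho)(d_i+\gamma)\varphi_i^2\,.
\]
Here $\Gamma=\AAA(\pphi)$, and $\sum_{ij\in\vec E}C_{ij}=\tau_Q\Gamma$ by~\eqref{eq:rayleigh}. Apply~\eqref{eq:young} with $T=\psi(1)$ and use the two constraints on $P$:
\[
\sum_{ij\in\vec E}2P_{ij}\varphi_i\varphi_j\le\Big(2+\frac1T\Big)\sum_i\varphi_i^2+T\sum_{\{i,j\}\in E}(\varphi_i-\varphi_j)^2=T\,\Gamma\,.
\]
Hence $\tau\ge M/\Gamma\ge\tau_Q-\psi(1)$.

On a star with $k$ leaves, $B(\ww)$ is nilpotent, so $\tau=0$, while $\rho^2=k/\big((k+\gamma)(1+\gamma)\big)$. As $k\to\infty$, $\tau_Q$ tends to $1/(\sqrt{1+\gamma}-1)=\psi(1)$. So the constant is optimal.

\emph{Part (ii), the bounds.} The upper bound is Lemma~\ref{lem:density}. The lower bound is trivial unless $m>n$. In that case, apply Lemma~\ref{lem:lower} with $C_{ij}=1$ and $\gamma_i=\gamma$ to the union of the components that have more edges than nodes. If this union has $m'$ edges and $n'$ nodes, then $M=2(m'-n')\ge2(m-n)$ and $\Gamma\le\gamma n$. Therefore
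\begin{equation}\label{eq:Bt}
\one^\top B(\ww)^t\one\ge2(m-n)\Big(1+\frac{\gamma n}{2(m-n)}\Big)^{-t}\qquad\forall\, t\ge0\,,
\end{equation}
and $\tau\ge2(m-n)/(\gamma n)$.

\emph{Part (ii), the limit.} Let $\GG$ be connected with $m>n$. We use the notation of the proof of Lemma~\ref{lem:lower}, with $C_{ij}=1$. As $\gamma\to0$ we have $\ww\to\ww^0$, and $\lambda\to1$ by the bound just proved.

We claim that every solution of $B^0\yy=\yy$ is a multiple of $\zzeta$. Put $Y_j:=\sum_iy_{ij}$. By~\eqref{eq:xi3}, $\sum_jY_j(\vv-Q^0\vv)_j/\sigma^0_j=0$ for all $\vv$. So $(Y_j/\sigma_j^0)_j$ is invariant for the irreducible stochastic matrix $Q^0$, which determines $(Y_j)_j$ up to a factor. In turn, $(Y_j)_j$ determines $\yy$, because the equations $y_{ij}+w^0_{ij}y_{ji}=w^0_{ij}Y_i$ for $ij$ and $ji$ have determinant $1-w^0_{ij}w^0_{ji}>0$. This proves the claim.

By compactness, non-negative eigenvectors $\yy$ of $B(\ww)$ for $\lambda$, normalized to have the same sum as $\zzeta$, tend to $\zzeta$. Identity~\eqref{eq:gap} holds for them, with
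\[
\frac{q_j}{\sigma_j}=\frac{\gamma}{\gamma+\sum_{i\in N_j}(1-w_{ij})}\,.
\]
Both $Y_j$ and the last denominator tend to $\sum_i\zeta_{ij}=d_j\sigma_j^0>0$. The factor $\xxi^\top\yy$ in~\eqref{eq:gap} tends to $M=2(m-n)$. So $(1-\lambda)/\gamma\to n/(2(m-n))$, as required.
\end{proof}

\subsection{The transient}

Let $\WW(0)=\one$, so that $\WW(t)$ decreases to $\ww$. Put $\av(t):=\one-\WW(t)$ and $\av:=\one-\ww$. With $s:=\sum_{k\in N_i^j}a_{ki}(t)$, rule~\eqref{eq:W} becomes
\begin{equation}\label{eq:a}
W_{ij}(t+1)=\frac1{1+\gamma+s}\,,\qquad a_{ij}(t+1)=W_{ij}(t+1)\,(\gamma+s)\,.
\end{equation}
Comparing with~\eqref{eq:vec}, we see that $\av(t)/\gamma$ and $\zz(t)$ obey the same affine recursion. Their difference $\uu(t):=\zz(t)-\av(t)/\gamma$ thus satisfies
\begin{equation}\label{eq:u}
\uu(t+1)=B(\WW(t+1))\,\uu(t)\,,\qquad u_{ij}(0)=\Hij(0)\,.
\end{equation}

\begin{lemma}[Speed of the $W$-messages]\label{lem:Wfast}
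For $t\ge1$, we have $\av(t)\le\av\le e^{\theta_t}\av(t)$, where $\theta_t:=\kappa^{t-1}\log(1+1/\gamma)$.
\end{lemma}
\begin{proof}
The first inequality is monotonicity. The second holds for $t=1$, since $a_{ij}(1)=\gamma/(1+\gamma)$ and $a_{ij}\le1$. The increasing function $g(s):=(\gamma+s)/(1+\gamma+s)$ satisfies, for $s>0$,
\[
\frac{s\,g'(s)}{g(s)}=\frac1{s+\gamma(1+\gamma)/s+1+2\gamma}\le\frac1{(\sqrt{1+\gamma}+\sqrt\gamma)^2}=\kappa\,.
\]
Hence $g(e^\theta s)\le e^{\kappa\theta}g(s)$ for all $s,\theta\ge0$, and the claim follows by induction from~\eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Here $\uu(0)=\zero$, so $\uu(t)=\zero$ for all $t$, and
\begin{equation}\label{eq:Hfast}
H^\ell(t)=1+\frac1\gamma\sum_{i\in N_\ell}a_{i\ell}(t)\,,\qquad H^\ell(\infty)=1+\frac1\gamma\sum_{i\in N_\ell}a_{i\ell}\,.
\end{equation}
By Lemma~\ref{lem:Wfast}, $1\ge H^\ell(t)/H^\ell(\infty)\ge e^{-\theta_t}\ge1-\theta_t$.
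\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:time}]
Now $\uu(0)=\one$. Let $\bv(t):=\WW(t)-\ww\ge\zero$. The limit is still the one in~\eqref{eq:Hfast}, so
\[
H^\ell(t)-H^\ell(\infty)=\sum_{i\in N_\ell}\Big(u_{i\ell}(t)-\frac{b_{i\ell}(t)}\gamma\Big)\,.
\]
By~\eqref{eq:diff}, $\bv(t+1)=\diag(\ww)B(\WW(t+1))\bv(t)$. Since $w_{ij}\le1/(1+\gamma)$ and $\bv(0)\le\uu(0)$, we get $\bv(t)\le(1+\gamma)^{-t}\uu(t)$. For $t\ge t_\gamma$ this gives $\bv(t)/\gamma\le\uu(t)/2$, and hence
\begin{equation}\label{eq:sandwich}
\tfrac12\one^\top\uu(t)\le n\err(t)\le\one^\top\uu(t)\,.
\end{equation}

\emph{Lower bound.} By~\eqref{eq:u}, $\uu(t)\ge B(\ww)^t\one$. With~\eqref{eq:Bt} and~\eqref{eq:sandwich}, this proves the lower bound in (iii). It also gives $\liminf\err(t)^{1/t}\ge\lambda$, so $\err(t)^{1/t}\to\lambda$ by Theorem~\ref{thm:conv}(ii).

\emph{Upper bound.} By~\eqref{eq:a} and Lemma~\ref{lem:Wfast}, $\WW(r+1)\le e^{\theta_r}\ww$ for $r\ge1$. Since $\exp(\sum_{r\ge1}\theta_r)=K_\gamma$, we have $\uu(t)\le K_\gamma B(\ww)^{t-1}\uu(1)$. Moreover $w_{ij}\ge1/(d_i+\gamma)$, so
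\[
u_{ij}(1)=\frac{d_i-1}{1+\gamma}\le d_i^2\,w_{ij}\,.
\]
It follows that
\[
\one^\top\uu(t)\le K_\gamma\sum_id_i^2\sum_{(i_0,\dots,i_t)}\ \prod_{r=1}^tw_{i_{r-1}i_r}\,,
\]
where the inner sum runs over the non-backtracking paths with $i_0=i$.

These paths are the vertices at depth $t$ of the covering tree rooted at $i$. By Lemma~\ref{lem:hit} and the Markov property, each product is the probability that the lifted walk reaches the corresponding vertex. Such a vertex cannot be visited before time $t$. So the inner sum is at most the expected number of times $r\ge t$ at which the walk is alive, namely $\sum_{r\ge t}(Q^r\one)_i$. The Cauchy--Schwarz inequality, in the inner product that makes $Q$ self-adjoint, gives
\[
\sum_id_i^2(Q^r\one)_i\le\rho^r\Big(\sum_i\frac{d_i^4}{d_i+\gamma}\Big)^{1/2}\Big(\sum_i(d_i+\gamma)\Big)^{1/2}\le\rho^r\,nD\,.
\]
Summing over $r\ge t$ and using~\eqref{eq:sandwich} proves the upper bound in (iii).
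\end{proof}

\section{Convergence time on random graphs}\label{sec:random}

The conjecture in~\cite{RF18} does not fix a definition of convergence time. We consider two: the relaxation time $\tau$, and the first time $T_\varepsilon$ from which $\err(t)$ stays at most $\varepsilon$. Throughout this section, Assumption~\ref{ass:unif} holds with a fixed $\gamma$.

\begin{corollary}[Erd\H{o}s--R\'enyi graphs]\label{cor:ER}
Let $\GG$ be an Erd\H{o}s--R\'enyi graph with $n$ nodes and edge probability $p=p(n)\ge3/n$, and use the standard initialization. There are positive constants $c_1,c_2,\varepsilon_0$, depending only on $\gamma$, such that with probability tending to one
\[
c_1\frac mn\le\tau\le c_2\frac mn\,,\qquad
c_1\frac mn\log\frac m{n\varepsilon}\le T_\varepsilon\le c_2\frac mn\log\frac m{n\varepsilon}\quad\forall\,\varepsilon\in(0,\varepsilon_0]\,.
\]
If $np/\log n\to\infty$, then $\gamma\tau\,n/(2m)\to1$ in probability.
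\end{corollary}
\begin{proof}
The numbers of stars with one, two and three edges are asymptotic in probability to their means~\cite[Chapter~3]{JLR}, and $\sum_id_i^3$ is a positive linear combination of them. So, with probability tending to one, $m/n=(1+o(1))np/2\ge7/5$ and $D=O((m/n)^3)$.

Let $k:=\lceil3np\rceil$. By a union bound over sets of $s$ nodes, the probability that $\delta\ge k$ is at most
\[
\sum_{s=1}^n\Big[\frac{en}s\Big(\frac{esp}{2k}\Big)^k\Big]^s\le\sum_{s=1}^n\Big(\frac s{2n}\Big)^s\longrightarrow0\,.
\]
So $\delta=O(m/n)$, and Theorem~\ref{thm:time}(ii) gives the bounds on $\tau$. It also gives $1/(1-\rho)=O(m/n)$, so the upper bound on $T_\varepsilon$ follows from Theorem~\ref{thm:time}(iii).

For the lower bound, let $\beta:=m/n-1$, which is at least $2m/(7n)$. Theorem~\ref{thm:time}(iii) gives $\err(t)\ge\beta e^{-\gamma t/(2\beta)}$ for $t\ge t_\gamma$. Hence $T_\varepsilon\ge(2\beta/\gamma)\log(\beta/\varepsilon)$ whenever the right side is at least $t_\gamma+1$. This holds for all $\varepsilon\le\varepsilon_0$ if $\varepsilon_0$ is small enough.

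If $np/\log n\to\infty$, the Chernoff bound shows that all degrees are $(1+o(1))np$ with probability tending to one. As $m/n\le\delta\le\max_id_i/2$, the two bounds in Theorem~\ref{thm:time}(ii) are then asymptotically equal.
\end{proof}

The order $m/n$ does not hold on all graphs. Attach a path with $k^2$ further nodes to one node of a clique on $k$ nodes, so that $m/n<3/2$. Take the indicator of the clique in~\eqref{eq:rayleigh}. With Theorem~\ref{thm:time}(i), this gives
\[
\tau\ge\frac{k(k-1)}{1+\gamma k}-\frac{1+\sqrt{1+\gamma}}\gamma\,,
\]
which is of order $\sqrt m$. This is the worst possible order, because every graph has $\delta\le\sqrt{m/2}$.

The initialization of Theorem~\ref{thm:fast} avoids all of these delays. For example, the Facebook network in~\cite{RF18} has $n=885$, $m=23960$ and $\gamma=0.04$. Theorem~\ref{thm:time} gives $\tau>1300$, and the simulation reported there took about $34000$ iterations. For the same $\gamma$ we have $\kappa<0.6721$. So Theorem~\ref{thm:fast} guarantees that $62$ iterations bring every estimate within relative error $10^{-10}$ of its limit, on this graph and on any other.

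The rate $\kappa=1-2\sqrt\gamma+O(\gamma)$ is optimal to leading order as $\gamma\to0$. Indeed, on a circuit all entries of $\ww$ equal the root $w<1$ of $w+1/w=2+\gamma$. By~\eqref{eq:diff} and~\eqref{eq:Hfast}, the error then decays at the rate $w^2=1-2\sqrt\gamma+O(\gamma)$.

\section{Conclusion}\label{sec:concl}

The convergence of the MPA depends neither on reversibility nor on the initial messages. The only obstruction is a minimal closed set of agents that contains a circuit. When there is no closed set, the limit exceeds the harmonic influence by an explicit factor, which comes from the non-backtracking walks that return to the leader. For uniform weights, the standard initialization relaxes as slowly as the opinion dynamics, up to an additive constant, whereas starting the $H$-messages from zero gives a time independent of the graph.

For general weights we have determined the asymptotic rate, but our explicit finite-time estimates and the fast initialization use Assumption~\ref{ass:unif}. Sharp bounds on the transient for non-reversible weights remain open.

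\end{document}
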